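\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\mdeg}{mdeg}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tame}{Tame}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\disc}{disc}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}

\begin{document}
\title{On the number of wild multidegrees of automorphisms of $\C^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polynomial automorphism, tame automorphism, wild multidegree, locally nilpotent derivation}
\subjclass[2020]{14R10, 13N15}

\begin{abstract}
We determine how large the set $\mdeg(\Aut(\C^3))\setminus\mdeg(\Tame(\C^3))$ is. Kara\'s and Zygad\l o proved that it is infinite. We show that it contains $\frac12N^2\log N+O(N^2)$ triples $d_1\le d_2\le d_3\le N$. Up to $O(N^2)$ exceptions, these are exactly the triples for which $d_1$ divides $\lceil d_3/d_2\rceil d_2-d_3$, and this bound on the number of exceptions is optimal.

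We also find, for each fixed $d_1\ge3$, the asymptotic number of its elements with $\gcd(d_1,d_2)=1$. They account for a positive proportion of all pairs $(d_2,d_3)$.
\end{abstract}
\maketitle

\section{Introduction}

A polynomial automorphism $F=(F_1,F_2,F_3)$ of $\C^3$ is \emph{tame} if it lies in the subgroup $\Tame(\C^3)$ of $\Aut(\C^3)$ generated by the linear and the triangular automorphisms. The \emph{multidegree} of $F$ is $\mdeg F=(\deg F_1,\deg F_2,\deg F_3)$. The elements of $\mdeg(\Aut(\C^3))\setminus\mdeg(\Tame(\C^3))$ are called \emph{wild multidegrees}. Since the components can be permuted, we only consider triples of positive integers with $d_1\le d_2\le d_3$, and we write $\W$ for the set of wild multidegrees among them. We put $\N=\{0,1,2,\dots\}$.

Using the theory of Shestakov and Umirbaev \cite{SU}, Kara\'s \cite{K1} found the first triples outside $\mdeg(\Tame(\C^3))$. Many criteria of this kind followed (see \cite{K2}), and Kuroda \cite{Ku2} unified them. Much less is known about which of the excluded triples are multidegrees at all. In \cite{KZ1} Kara\'s and Zygad\l o proved that $\W$ is infinite, and in \cite{KZ2} they proved that it has infinitely many elements with any given $d_1\ge3$. The wild multidegrees in these two papers are arithmetic progressions. So there are $O(N^2)$ of them with $d_3\le N$, and $O(N)$ if $d_1$ is fixed.

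Here we find the true size of $\W$ and describe almost all of its elements. Let
\[
\E=\{(d_1,d_2,d_3):\ d_1\le d_2\le d_3,\quad d_1\mid \lceil d_3/d_2\rceil d_2-d_3\}.
\]

\begin{theorem}\label{main}
The number of elements of $\W$ with $d_3\le N$ is
\[
\tfrac12N^2\log N+O(N^2).
\]
Moreover, there are constants $c_1,c_2>0$ such that, for all large $N$, each of the sets $\W\setminus\E$ and $\E\setminus\W$ has between $c_1N^2$ and $c_2N^2$ elements with $d_3\le N$.
\end{theorem}

\begin{theorem}\label{slice}
Fix $d\ge3$. The number of triples $(d,d_2,d_3)\in\W$ with $\gcd(d,d_2)=1$ and $d_3\le N$ is
\[
\frac{\varphi(d)(d-2)}{2d^2(d-1)}\,N^2+O_d(N^{3/2}),
\]
where $\varphi$ is Euler's function.
\end{theorem}

Triples with $d_1\mid d_2$ are tame multidegrees, so for prime $d$ the second theorem counts all wild multidegrees with $d_1=d$. The theorems fall short of a complete classification: we bound the number of exceptional triples, but we do not decide each of them.

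The lower bounds come from a construction in Section~\ref{sec2}. For the upper bounds we study relations of small weight between the highest homogeneous parts $\overline{F_i}$. Bounds for the weight of such a relation were given, in the case where the ideal of relations is principal, by Kuroda \cite{Ku1} and by Bonnet and V\'en\'ereau \cite{BV}. A bound of this kind leaves twice too many candidates, because it allows the relation $\overline{F_2}\,\overline{F_3}=c\overline{F_1}^{\,a}$. That relation does occur, and our main task, carried out in Section~\ref{sec3}, is to show that it is rare.

\section{Automorphisms of $\C^3$ with multidegree of the form $(d_1,d_2,kd_2-ad_1)$}\label{sec2}

Almost all wild multidegrees are provided by the next theorem.

\begin{theorem}\label{construction}
Let $d_1,k\ge2$ and $a,d_2\ge1$ be integers such that
\[
d_2-ad_1\ge d_1+3\sqrt{kd_2},
\]
and put $d_3=kd_2-ad_1$. Then $(d_1,d_2,d_3)\in\mdeg(\Aut(\C^3))$. If in addition $kd_2<\lcm(d_1,d_2)$, then $(d_1,d_2,d_3)\in\W$.
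\end{theorem}

Before the proof we record what we use about tame multidegrees. Throughout, $L=\lcm(d_1,d_2)$.

\begin{theorem}[{a special case of \cite[Theorem 1.3]{Ku2}}]\label{kuroda}
If $d_1\nmid d_2$, $d_3\notin d_1\N+d_2\N$ and $d_1+d_2\le d_3\le L-d_1-d_2$, then $(d_1,d_2,d_3)\notin\mdeg(\Tame(\C^3))$.
\end{theorem}

\begin{proposition}[\cite{K1}, cf.\ \cite{Z}]\label{tame}
If $d_1\mid d_2$, or $d_3\in d_1\N+d_2\N$, or $d_3\ge L-d_2+d_2/d_1$, then $(d_1,d_2,d_3)\in\mdeg(\Tame(\C^3))$.
\end{proposition}

\begin{proof}
The first two cases are \cite[Proposition 2.2]{K1}. The third is essentially due to Zygad\l o, and we prove it assuming $d_1\nmid d_2$. For an integer $j$ with $d_2/d_1\le j\le d_2$ put
\[
f=x+z^{d_1},\qquad g=y+z^j+\sum_{0\le i\le d_2/d_1}\binom{d_2/d_1}{i}x^iz^{d_2-id_1}.
\]
Then $(f,g,z)$ is tame. The terms of the binomial series of $f^{d_2/d_1}$ omitted from $g$ have degree less than $d_2/d_1$. Hence $u=g^{L/d_2}-f^{L/d_1}$ has degree $L-d_2+j$. There are $d_2-\lfloor d_2/d_1\rfloor\ge d_1$ consecutive choices of $j$, so the tame automorphisms $(f,g,z+f^nu)$, $n\in\N$, give all the required multidegrees.
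\end{proof}

The automorphisms below have a shape known from the study of coordinates of $\C[z][x,y]$, see \cite{EV,Edo}. What matters for us is the choice of the exponents.

\begin{proof}[Proof of Theorem \ref{construction}]
Put $c=\lceil\sqrt{ka/d_1}\,\rceil$ and $m=d_2-(a+c)d_1$. The assumption implies $k<d_2$ and $ad_1<d_2$, so
\begin{equation}\label{m}
m\ge2\sqrt{kd_2}\ge k+ka/c.
\end{equation}
Let $\psi=\sum\gamma_iT^i$ be the power series with $\psi=-(1+T\psi)^k$, and let
\[
P=\sum_{ci<a}\gamma_iz^{ci}y^{k+i(k-1)}.
\]
Then $P\equiv-(y+z^cP)^k\pmod{z^a}$. Therefore
\[
\Delta=z^ax+P,\qquad Y=y+z^c\Delta,\qquad X=(\Delta+Y^k)/z^a
\]
are polynomials. The ring $R=\C[X,Y,z]$ contains $\Delta$, and so it contains $y$ and $P$. Both $\Delta$ and $P$ solve the congruence $u\equiv-(y+z^cu)^k\pmod{z^aR}$. Its solution is unique modulo $z^aR$, because $z$ is nilpotent in $R/z^aR$. Thus $z^ax=\Delta-P\in z^aR$. So $x\in R$, and $(z,Y,X)$ is an automorphism.

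Now substitute $(x+y^m,\,y,\,z+y^{d_1})$ for $(x,y,z)$. By \eqref{m}, every term of $P$ gets degree less than $ad_1+m$. Hence $z,\Delta,Y,X$ get the degrees $d_1$, $ad_1+m$, $d_2$, $kd_2-ad_1$. This proves the first assertion.

Assume that $k<p=L/d_2$. Then $d_1\nmid d_2$ and $d_1+d_2\le d_3\le L-d_2-d_1$. An equality $d_3=id_1+jd_2$ with $i,j\in\N$ would give $(k-j)d_2=(a+i)d_1$, so $k-j$ would be a positive multiple of $p$. This is impossible, and Theorem~\ref{kuroda} applies.
\end{proof}

\section{Automorphisms of $\C^3$ with multidegree $(d_1,d_2,d_3)$ such that $d_2+d_3=ad_1$}\label{sec3}

The constant $\frac12$ in Theorem~\ref{main} depends on the following obstruction, which applies to all automorphisms, tame or not.

\begin{theorem}\label{obstruction}
Let $d_1\le d_2\le d_3$ and $d_2+d_3=ad_1$ with $a\in\N$. Put $g=\gcd(d_1,d_2,d_3)$ and $\tau=(d_2+d_3)/d_2$, and assume that
\[
d_2\ge1000\,\tau d_1,\qquad d_1\ge1000\,\tau^2g.
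\]
Then no automorphism $F$ with $\mdeg F=(d_1,d_2,d_3)$ satisfies $\overline{F_2}\,\overline{F_3}=c\overline{F_1}^{\,a}$ with $c\in\C^*$.
\end{theorem}

We need three tools. Denote the coordinates of $\C^3$ by $X_1,X_2,X_3$. Let $\K$ be an algebraic closure of the rational function field $\C(\xi_1,\xi_2,\xi_3)$, and embed $B=\C[X_1,X_2,X_3]$ in $\Omega=\K((\eta))$ by $X_i=\xi_i/\eta$. The degree extends to $\Omega$ as $\deg=-\ord$. The derivations $\partial/\partial X_i$ extend as $\eta\,\partial/\partial\xi_i$, and they lower degrees by at least one. For $u\in\Omega^*$ we write $\overline u\in\K^*$ for the leading coefficient. For a polynomial this is its highest homogeneous part, evaluated at $\xi$.

When weights have been assigned to the variables of a Laurent polynomial $Q$, we write $w(Q)$ for its weighted degree and $Q^w$ for its part of highest weight. The first tool is a version of the Shestakov--Umirbaev inequality in the ``parachute'' form of V\'en\'ereau \cite{V}; see also \cite{Ku1,BV}.

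\begin{lemma}\label{parachute}
Let $u=(u_1,u_2,u_3)\in(\Omega^*)^3$ have nonzero Jacobian determinant $\Jac u$, and put $\nabla=\sum\deg u_i-3-\deg\Jac u\ge0$. Give $T_i$ the weight $\deg u_i$ and let $\theta_i=T_i\,\partial/\partial T_i$. Then, for nonzero $Q\in\C[T_1^{\pm1},T_2^{\pm1},T_3^{\pm1}]$,
\[
\deg(\theta_iQ)(u)\le\deg Q(u)+\nabla,\qquad \deg Q(u)\ge w(Q)-M\nabla,
\]
where $M$ is the multiplicity of $Q^w$ at $(\overline{u_1},\overline{u_2},\overline{u_3})$.
\end{lemma}

\begin{proof}
The first inequality follows from $(\theta_1Q)(u)=u_1\Jac(Q(u),u_2,u_3)/\Jac u$ and its analogues. There is a product $\theta$ of $M$ operators $\theta_i$ such that $\theta Q^w$ does not vanish at the given point. Then $\deg(\theta Q)(u)=w(Q)$, which gives the second inequality.
\end{proof}

\begin{lemma}\label{bezout}
Give the variables $T_i$ positive rational weights $w_i$, and work over an algebraically closed field of characteristic zero.

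{\rm(a)} Polynomials $Q_1,\dots,Q_r$ in $r$ variables have at most $\prod w(Q_i)/\prod w_i$ isolated common zeros, counted with multiplicities.

{\rm(b)} Let $C,C'$ be coprime weighted homogeneous polynomials in $T_1,T_2,T_3$, with multiplicities $m,m'$ at each of $n$ points of a plane $T_3=\mathrm{const}\ne0$. Then $nmm'\le w(C)w(C')/(w_1w_2)$. If $C$ is squarefree, then $nm(m-1)\le w(C)^2/(w_1w_2)$.
\end{lemma}

\begin{proof}
We may take the weights to be integers. Part (a) is B\'ezout's theorem after the substitution $T_i\mapsto T_i^{w_i}$. By homogeneity, restriction to the plane preserves coprimality and squarefreeness. So (b) follows from (a), applied to the restrictions of $C$ and $C'$, or to the restriction of $C$ and a general linear combination of its two partial derivatives.
\end{proof}

Thirdly, we use two standard facts on locally nilpotent derivations of a domain of characteristic zero \cite[Chapter 1]{Fr}. The kernel of such a derivation is factorially closed and algebraically closed in the domain. Also, suppose that the domain is filtered by assigning weights to finitely many generators, and that the associated graded ring is a domain. Then a nonzero locally nilpotent derivation induces a nonzero locally nilpotent derivation of the graded ring, which kills the highest parts of all elements of the original kernel.

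\begin{proof}[Proof of Theorem \ref{obstruction}]
Suppose that $F$ exists. We may assume $c=1$. Put $\rho=ad_1=d_2+d_3$, and note that $\rho\le2d_3$ and $\tau\ge2$. We will express one of the $X_i$ through $F$, attach a resultant to this expression, and obtain incompatible estimates for the order of the resultant.

\smallskip
\emph{Step 1. Normalization.} Give $T_i$ the weight $d_i$. Among the polynomials $Q$ with $Q^w=T_2T_3-T_1^a$ choose one for which $\Delta=Q(F)$ has the least degree $\delta$. Then $0<\delta<\rho$. The coefficient of $T_3$ in $Q$ has the form $T_2+\alpha(T_1)$, and division by it gives
\[
Q=(T_2+\alpha(T_1))(T_3+\beta(T_1,T_2))-p(T_1),
\]
where $w(\alpha)<d_2$, $w(\beta)<d_3$, and $p$ is monic of degree $a$. So $B=\C[x,y,z]$, where $y=F_1$ and $x,z$ are the two factors evaluated at $F$, and
\[
xz=p(y)+\Delta.
\]
The degrees $d_x,d_z$ of $x,z$ are $d_2,d_3$ in some order, and we keep the freedom to interchange $x$ and $z$. By the minimality of $\delta$, $\overline\Delta$ is not a scalar multiple of a monomial in $\overline x,\overline y,\overline z$.

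We have $B\subset\C[y,z^{\pm1},\Delta]$, and $\Jac(y,z,\Delta)\in\C^*z$. Thus Lemma~\ref{parachute} applies to $(y,z,\Delta)$ with
\[
\nabla=A-3,\qquad\text{where } A=d_1+\delta.
\]
Consider the derivation $E=z\partial_z-x\partial_x$ of $\C[x,y,z]$. It kills $y$ and $\Delta$, so it is one of the operators $\theta_i$. Choose $G\in\{X_1,X_2,X_3\}$ with $EG\ne0$. Write $G=\sum_{|j|\le J}G_j$ with $EG_j=jG_j$ and $J\ge1$ minimal. One of $G_{\pm J}$ is a nonzero multiple of $x^J$ or $z^J$, and it is a linear combination of $G,EG,\dots,E^{2J}G$. Hence $Jd_2\le1+2J\nabla$. This gives $A>d_2/2\ge1000d_1$, so
\begin{equation}\label{delta}
\delta>999\,d_1,\qquad \nabla<A<2\delta.
\end{equation}

\emph{Step 2. A second relation.} Give $y,z,\Delta$ the weights $d_1,d_z,\delta$. The elements $\Delta^lx^iy^j$ and $\Delta^lz^iy^j$ form a basis of $B$. Since $x^w=y^a/z$, their highest parts are distinct monomials. So the associated graded ring is $\C[x,y,z,\Delta]/(xz-y^a)$. We identify it with the subring $\C[s^a,st,t^a,\Delta]$ of $\C[s,t,\Delta]$, where
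\[
w(s)=d_x/a,\qquad w(t)=d_z/a,\qquad w(s)+w(t)=d_1.
\]
Let $P\in(\K^*)^3$ be a point at which $s^a,st,t^a,\Delta$ take the values $\overline x,\overline y,\overline z,\overline\Delta$. The map $(s,t)\mapsto(st,t^a)$ is \'etale on the torus, so multiplicities can be computed at $P$. Put $q=w(G)$ and $M=\mult_PG^w$. We have $q\ge d_2$ because $EG\neq 0$, and $1\ge q-M\nabla$ by Lemma~\ref{parachute}. Therefore
\begin{equation}\label{qMA}
M\ge1,\qquad q<MA.
\end{equation}

Call an element of $\C[s,t,\Delta]$ \emph{pure} if all of its monomials $s^it^j\Delta^l$ have the same weight and the same residue of $i-j$ modulo $a$. The multiplicity of a pure polynomial is constant on the orbit of $P$ under the weighted scalings and the maps $(s,t)\mapsto(\zeta s,\zeta^{-1}t)$, $\zeta^a=1$. As $\gcd(d_1,d_z)=g$, this orbit has at least $a\delta/g$ points in the plane $\Delta=\overline\Delta$. By Lemma~\ref{bezout}(b), coprime pure polynomials $C,C'$ with multiplicities $m,m'$ at $P$ satisfy
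\begin{equation}\label{kappa}
mm'\le\kappa\,w(C)w(C'),\qquad\text{where }\kappa=\frac{ag}{d_2d_3\delta},
\end{equation}
and $m(m-1)\le\kappa\,w(C)^2$ if $C$ is squarefree. By \eqref{delta},
\begin{equation}\label{small}
\kappa A^2<\frac{4g\rho^2}{d_1d_2d_3}\le\frac{8\tau g}{d_1}<\frac12.
\end{equation}

Factor $G^w$ into irreducibles in $\C[y^{\pm1},z^{\pm1},\Delta^{\pm1}]$. This writes it, in $\C[s,t,\Delta]$, as a monomial times a product of squarefree pure polynomials not divisible by any variable. By \eqref{qMA}, one of these factors $C$ has $w(C)<mA$, where $m=\mult_PC$. Then $m(m-1)<m^2/2$ by \eqref{small}. So $\mult_PC=1$ and $w(C)<A<2\delta$. In particular $C$ has degree at most one in $\Delta$.

If two distinct monomials in $s,t$ occur in a pure polynomial, their quotient is a nonzero integral power of $t^{d_x/g}/s^{d_z/g}$. Their weight is then at least $d_2d_3/(ag)=1/(\kappa\delta)>A$. Consequently, up to a scalar, $C=\alpha\Delta-c'\beta$ with coprime monomials $\alpha,\beta$ in $s,t$ and $c'\in\C^*$. The minimality of $\delta$ excludes $\alpha=1$. Also $st\nmid\alpha$, because $w(\alpha)<d_1$. After interchanging $x$ and $z$ if necessary, we get
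\[
C=s^i\Delta-c't^j,\qquad 1\le i<\rho/d_x\le\tau,\qquad i+j=ab
\]
for an integer $b\ge1$. Thus $\delta=bd_z-id_1$, and so
\begin{equation}\label{dz}
\delta\ge d_z/2,\qquad\gcd(\delta,d_z)\le\tau g.
\end{equation}

\emph{Step 3. The shape of $G^w$.} From now on let $m\ge1$ be defined by $G^w=C^mH$ with $C\nmid H$. The polynomial $C$ is irreducible and $H$ is pure. By \eqref{qMA}, \eqref{kappa} and \eqref{small},
\[
m\,w(C)+w(H)<(m+\mult_PH)A\le mA+\tfrac12w(H).
\]
Hence $w(H)\le2m(d_1-i\,w(s))$.

Since $G$ is a coordinate, it is killed by a nonzero locally nilpotent derivation of $B$. Pass to highest parts, first for $w$ and then for the degree in $s$. We get a nonzero locally nilpotent derivation of $\C[s^a,st,t^a,\Delta]$ that kills the leading term $s^n\gamma(t,\Delta)$ of $G^w$ with respect to $s$. Here $n\ge1$ and $\Delta\mid\gamma$. Taking the $a$-th power, we see that the kernel contains $s^a$, $\Delta$ and $\gamma^a\in\C[t^a,\Delta]$. If $\gamma$ involved $t$, the kernel would have transcendence degree three, which is impossible. So the leading term is a scalar multiple of $s^{a\ell}\Delta^l$ for some integers $\ell,l\ge1$. The bound for $w(H)$ now gives
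\begin{equation}\label{ell}
\ell d_x\le2md_1,\qquad \ell\le m/8,\qquad m\delta<q\le m(\delta+2d_1).
\end{equation}

\emph{Step 4. The resultant.} Choose $h\in\Omega$ with $h^{-\delta}=\Delta$. Then $\ord h=1$ and $\Omega=\K((h))$. The elements $\tilde x=h^{d_x}x$, $\tilde y=h^{d_1}y$, $\tilde z=h^{d_z}z$ are units of $\K[[h]]$, and $\tilde x\tilde z=f(\tilde y)$, where
\[
f(Y)=h^\rho p(h^{-d_1}Y)+h^{\rho-\delta}\in\C[h][Y].
\]
The polynomial $f$ is monic and $f\equiv Y^a\pmod h$. Expand $G$ in the basis of Step~2, and replace each basis element $\Delta^lx^iy^j$ or $\Delta^lz^iy^j$ of weight $q'$ by $h^{q-q'}X^iY^j$ or $h^{q-q'}Z^iY^j$. This gives $\tilde G\in\C[X,Y,Z,h]$ with $\tilde G(\tilde x,\tilde y,\tilde z,h)=h^qG$. Put
\[
R=\C[Z][[h]],\qquad S=\C[X,Y,Z][[h]]/(XZ-f,\ \tilde G),\qquad D=Z\partial_Y+f'(Y)\partial_X.
\]

The domain $\C[X,Y,Z]/(XZ-Y^a)$ is free over $\C[Z]$ with basis $X^\alpha Y^\beta$, where $\alpha\ge0$ and $0\le\beta<a$. The degree of $X^\alpha Y^\beta$ in $s$ is $a\alpha+\beta$. By Step~3, the image of $\tilde G$ in this domain is a nonzero scalar multiple of $X^\ell$ plus terms of lower degree in $s$. It follows that $h$ is not a zero divisor in $S$, and that the $X^\alpha Y^\beta$ with $\alpha<\ell$, $\beta<a$ form a basis of $S/hS$ over $\C[Z]$. By completeness they form a basis of $S$ over $R$.

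Let $\Phi(Z)\in R$ be the determinant of multiplication by $D^\ell\tilde G$ on $S$. We estimate the order of $\Phi(\tilde z)\in\K[[h]]$ from both sides.

\smallskip
\emph{Step 5. The lower estimate.} The logarithmic Jacobians of $(\tilde y,\tilde z,h)$ and $(y,z,\Delta)$ differ by a nonzero constant factor, so these triples have the same $\nabla$. After the substitution $X=f(Y)/Z$, the derivation $D$ becomes $Z\partial_Y$. By Lemma~\ref{parachute}, \eqref{delta} and \eqref{ell},
\begin{equation}\label{derivatives}
\ord\,(D^j\tilde G)(\tilde x,\tilde y,\tilde z,h)\ge q-1-j\nabla\ge m\delta/2\qquad\text{for }0\le j\le m/4.
\end{equation}
Let $n=\lceil m/8\rceil$ and $e=\lceil m\delta/2\rceil$. Consider the substitution
\[
(X,Y,Z)\mapsto(f(\tilde y+\varepsilon)/\tilde z,\ \tilde y+\varepsilon,\ \tilde z)
\]
with values in $\Lambda=\K[h,\varepsilon]/(h^e,\varepsilon^n)$. By Taylor's formula it sends a polynomial $U$ to $\sum_{j<n}(D^jU)(\tilde x,\tilde y,\tilde z,h)\,\varepsilon^j/(j!\,\tilde z^j)$. Since $\ell+n-1\le m/4$, it kills both $\tilde G$ and $D^\ell\tilde G$, by \eqref{derivatives}. So the cokernel of $D^\ell\tilde G$ on the free module $S\otimes_R\K[[h]]$, where $Z\mapsto\tilde z$, maps onto $\Lambda$. The length of this cokernel is $\ord\Phi(\tilde z)$. Hence
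\begin{equation}\label{lower}
\ord\Phi(\tilde z)\ge ne\ge m^2\delta/16.
\end{equation}

\emph{Step 6. The upper estimate.} We first compute the order of $\Phi(0)$. Modulo $Z$ we have $D^\ell\tilde G\equiv f'(Y)^\ell\,\partial_X^\ell\tilde G$. The second factor is a nonzero constant modulo $(Y,Z,h)$. As $Y$ and $h$ lie in the Jacobson radical of $S/ZS$, this factor is a unit there. The ring $S/ZS$ is free of rank $\ell$ over $\C[[h]][Y]/(f)$, so $\Phi(0)$ is a unit times $(\disc f)^{\ell^2}$. Now $\disc f=h^{(a-1)\rho}\disc(p+\Delta)$, and $\disc(p+\Delta)$ is a polynomial of degree exactly $a-1$ in $\Delta=h^{-\delta}$. Therefore
\[
\ord\Phi(0)=\ell^2(a-1)(\rho-\delta).
\]
In particular $\Phi\ne0$. Write $\Phi=h^v\phi(Z)+h^{v+1}(\cdots)$ with $0\ne\phi\in\C[Z]$. Using \eqref{ell}, \eqref{dz} and $d_x^2d_z\ge d_2^2d_3$, we get
\begin{equation}\label{v}
v\le\ell^2a\rho\le\frac{4m^2d_1\rho^2}{d_x^2}\le\frac{8m^2\delta d_1\rho^2}{d_2^2d_3}\le\frac{16\tau d_1}{d_2}\,m^2\delta\le\frac{16}{1000}\,m^2\delta.
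\end{equation}

Next we bound $\deg\phi$. The ring $R[1/h]$ is the Tate algebra in one variable over $\C((h))$, which is a principal ideal domain. By Weierstrass division and the theory of elementary divisors,
\[
\deg\phi=\dim_{\C((h))}R[1/h]/(\Phi)=\dim_{\C((h))}S[1/h]/(D^\ell\tilde G).
\]
The last number counts, with multiplicities, the common zeros of $XZ-f$, $\tilde G$ and $D^\ell\tilde G$ in the closed unit polydisc over an algebraic closure of $\C((h))$. It is finite, so these zeros are isolated. Give $X,Y,Z$ the weights $d_x,d_1,d_z$ and treat $h$ as a scalar. The three polynomials have weights at most $\rho$, $q$ and $q+\ell d_z$, and $q+\ell d_z\le2m\delta$ by \eqref{delta}, \eqref{dz} and \eqref{ell}. Lemma~\ref{bezout}(a) gives
\[
\deg\phi\le\frac{4m^2\delta^2\rho}{d_1d_2d_3}\le\frac{8m^2\delta^2}{d_1d_2}.
\]

For $\zeta^\delta=1$, the substitution $(X,Y,Z,h)\mapsto(\zeta^{d_x}X,\zeta^{d_1}Y,\zeta^{d_z}Z,\zeta h)$ multiplies each of the three polynomials by a scalar. So it multiplies $\Phi$ by a scalar, and the nonzero roots of $\phi$ fall into orbits of size $\delta/\gcd(\delta,d_z)$ on which the multiplicity is constant. Let $\nu$ be the multiplicity of $\phi$ at the leading coefficient of $\tilde z$. By \eqref{dz} and $\delta<\tau d_2$,
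\[
\nu\le\frac{\tau g}{\delta}\deg\phi\le\frac{8\tau^2g}{d_1}\,m^2\le\frac{8}{1000}\,m^2.
\]
Finally, apply Lemma~\ref{parachute} for the triple $(\tilde y,\tilde z,h)$ to a truncation of $\Phi$ modulo a high power of $h$. Its highest part is $h^v\phi(Z)$. By \eqref{delta} and \eqref{v},
\[
\ord\Phi(\tilde z)\le v+\nu\nabla\le\frac{32}{1000}\,m^2\delta.
\]
This contradicts \eqref{lower}.
\end{proof}

\section{Automorphisms of $\C^3$ with multidegree $(d,d_2,d_3)$ for fixed $d$ and $\gcd(d,d_2)=1$}

For Theorem~\ref{slice} we need the following partial converse of Theorem~\ref{construction}.

\begin{theorem}\label{converse}
For every $d\ge3$ there is a constant $b$ with the following property. Let $(d,d_2,d_3)\in\mdeg(\Aut(\C^3))$, where $d\le d_2\le d_3$ and $\gcd(d,d_2)=1$, and let $d_3\equiv kd_2\pmod d$ with $0\le k<d$. Then $d_3\ge(k-1)d_2-b$ or $d_3\le d_2+b$.
\end{theorem}

The proof uses Rentschler's theorem \cite{Re}: over a field $K$ of characteristic zero, the kernel of a nonzero locally nilpotent derivation of $K[T_2,T_3]$ is generated by a coordinate. It also uses the next lemma.

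\begin{lemma}\label{bounded}
For every $d$ there is $b_0\ge1$ such that each coordinate of $\C[X_1,X_2,X_3]$ of degree at most $d$ is a component of an automorphism of degree at most $b_0$.
\end{lemma}

\begin{proof}
Let $V$ be the set of polynomials $f$ of degree at most $d$ such that $f^{-1}(0)$ is homeomorphic to $\mathbb R^4$ and contains no critical point of $f$. A morphism of complex varieties is topologically locally trivial over a dense Zariski open set \cite[Corollaire 5.1]{Ve}. By Noetherian induction $V$ is constructible, and hence so is $V'=\{f: f-c\in V\text{ for all }c\in\C\}$. A smooth algebraic surface homeomorphic to $\mathbb R^4$ is isomorphic to $\C^2$ \cite{Ra}, and a polynomial on $\C^3$ whose general fibres are isomorphic to $\C^2$ is a coordinate \cite{Ka}. So $V'$ is the set of coordinates of degree at most $d$.

Thus $V'$ is the increasing union of the constructible sets $V_n$, consisting of those of its elements which are components of an automorphism $F$ with $\deg F,\deg F^{-1}\le n$. Since $\C$ is uncountable, $V'=V_n$ for some $n$.
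\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
Put $b=db_0+d$. We may assume that $d_2>b_0$ and $d_3>d_2+b$. Let $F$ have the given multidegree, and choose an automorphism $(F_1,G,G')$ with $\deg G\le b_0$. Write $G=Q(F)$ and give $T_1,T_2,T_3$ the weights $d,d_2,d_3$. Then $w(Q)\ge d_2>\deg G$. By Lemma~\ref{parachute}, the multiplicity $M$ of $Q^w$ at $P=(\overline{F_1},\overline{F_2},\overline{F_3})$ is positive and $w(Q)\le M(d_2+d_3+b)$. So $Q^w$ has an irreducible factor $C$ with $w(C)\le(d_2+d_3+b)\mult_PC$.

The derivation $\partial/\partial G'$ induces a nonzero locally nilpotent derivation of $\C[T_1,T_2,T_3]$ which kills $T_1$ and $C$. By Rentschler's theorem, $C$ is an irreducible polynomial in a coordinate of $\C(T_1)[T_2,T_3]$. So the homogeneous ideal $(C,\partial C/\partial T_2,\partial C/\partial T_3)$ contains a nonzero polynomial in $T_1$, and therefore a power of $T_1$. Hence $\mult_PC=1$ and
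\[
w(C)\le d_2+d_3+b<2d_3.
\]
It remains to show that $w(C)\ge kd_2$. Note that $C$ has at least two monomials. If $C\in\C[T_1,T_2]$, this gives $w(C)\ge dd_2$. Otherwise $C=\alpha T_3+\beta$ with nonzero $\alpha,\beta\in\C[T_1,T_2]$. Passing to highest parts in $T_3$, we find a nonzero locally nilpotent derivation killing $T_1$, $T_3$ and $\alpha$. So $\alpha\in\C[T_1]$. A monomial $T_1^iT_2^j$ of $\beta$ then has $j\equiv k\pmod d$, and $w(C)\ge jd_2\ge kd_2$.
\end{proof}

\section{Proof of the theorems}

In this section only triples with $d_3\le N$ are counted. We often use the identity
\begin{equation}\label{sum}
\sum_{d_1\le d_2\le N}N/d_2=N^2,
\end{equation}
and we write $d_1=\gamma p$, $d_2=\gamma q$ with $\gamma=\gcd(d_1,d_2)$, so that $L=\gamma pq$. We begin with three lemmas.

\begin{lemma}\label{EW}
The set $\E$ has $\frac12N^2\log N+O(N^2)$ elements, and $\E\setminus\W$ has $O(N^2)$ elements.
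\end{lemma}

\begin{proof}
The elements of $\E$ are the triples with $d_3=kd_2-ad_1$ and $0\le ad_1<d_2$. Here $kd_2\le2N$. For given $d_1,d_2$ there are $(N-d_2)/d_1+O(N/d_2)$ of them, and summation gives the first assertion.

By Theorem~\ref{construction}, such a triple lies in $\W$ unless $a=0$, or $d_2-ad_1<d_1+3\sqrt{2N}$, or $L\le2N$. For given $d_1,d_2$, the first two cases contribute $O((N/d_2)(1+\sqrt N/d_1))$ triples. This is $O(N^2)$ in total. The third case contributes at most a constant times
\[
\sum_{\gamma pq\le2N}\frac N{\gamma p}\le\sum_{\gamma,p}\frac{2N^2}{\gamma^2p^2}=O(N^2).\qedhere
\]
\end{proof}

\begin{lemma}\label{WE}
The set $\W\setminus\E$ has $O(N^2)$ elements.
\end{lemma}

\begin{proof}
Let $\mdeg F=(d_1,d_2,d_3)\in\W\setminus\E$. By Proposition~\ref{tame},
\begin{equation}\label{wild}
d_1\ge2,\qquad d_3\notin d_1\N+d_2\N,\qquad d_3<L-d_2+d_2/d_1<L.
\end{equation}
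Put $\sigma=d_1+d_2+d_3$, $g=\gcd(d_1,d_2,d_3)$, $e_i=d_i/g$ and $N_g=N/g$. Note that $\sum_gN_g^2=O(N^2)$.

Write $X_1=Q(F)$, give $T_i$ the weight $d_i$, and let $P=(\overline{F_1},\overline{F_2},\overline{F_3})$. Lemma~\ref{parachute} gives $2\le w(Q)\le1+(\sigma-3)\mult_PQ^w$. Hence $Q^w$ has an irreducible factor $C$ with
\[
w(C)<m\sigma,\qquad\text{where }m=\mult_PC\ge1.
\]

\emph{The case $m\ge2$.} The orbit of $P$ under weighted scalings has $e_3$ points in the plane $T_3=\overline{F_3}$. By Lemma~\ref{bezout}(b), $(1-1/m)e_1e_2e_3<(e_1+e_2+e_3)^2$, and so
\begin{equation}\label{area}
(1-1/m)e_1e_2<e_3+8e_2.
\end{equation}
In particular $e_1e_2<18N_g$. Put $U=2\sqrt{e_1}\,e_2$. The sum of $U$ over all pairs with $e_1e_2<18N_g$ is $O(N_g^2)$. So it suffices to show that, for given $e_1,e_2$, there are $O(U)$ possible values of $e_3$. We may assume $e_3>U$. If $m\ge\sqrt{e_1}$, then \eqref{wild} and \eqref{area} confine $e_3$ to the interval $(e_1e_2-5U,\,e_1e_2)$.

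Let $m<\sqrt{e_1}$, and use the weights $e_i$. Then $w(C)<me_3+U<(m+1)e_3$, so $\deg_{T_3}C\le m$. The polynomial $C$ does not vanish identically on the line through $P$ parallel to the $T_3$-axis. Indeed, otherwise its coefficients would have a common binomial factor in $T_1,T_2$, and $C$ would equal this binomial, which is nonsingular at $P$. Hence $\deg_{T_3}C=m$. The coefficient of $T_3^m$ has weight less than $U<e_3<\lcm(e_1,e_2)$, so it is a scalar multiple of a monomial $T_1^iT_2^j$. Since $\partial^{m-1}C/\partial T_3^{m-1}$ vanishes at $P$, it has a term without $T_3$. Thus
\[
e_3+ie_1+je_2\in e_1\N+e_2\N,\qquad ie_1+je_2<U.
\]
It follows that $\gcd(e_1,e_2)$ divides $e_3$, so it equals $1$. By \eqref{wild} we can write $e_3=ke_2-ae_1$ with $0\le k<e_1$ and $1\le a<e_2$. The last display forces $a\le i<U/e_1$ or $e_1-k\le j<U/e_2$. This leaves at most $2U$ pairs $(k,a)$, as required.

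\smallskip
\emph{The case $m=1$.} Now $w(C)<\sigma$, and $C$ has at least two monomials. Take any two of them and cancel their common factor. Since $d_3\notin d_1\N+d_2\N$, we obtain one of the following four relations.

(i) A relation not involving $d_3$. Then $L<\sigma\le3N$, and by \eqref{wild}
\[
L-d_2-d_1<d_3<L-d_2+d_2/d_1.
\]
The number of such triples is at most
\[
\sum_{\gamma pq\le3N,\ p\le q}\Bigl(\gamma p+\frac{2q}p\Bigr)=O\Bigl(\sum_{p\le q}\frac{N^2}{pq^2}+\sum_{\gamma,p}\frac{N^2}{\gamma^2p^3}\Bigr)=O(N^2).
\]

(ii) $2d_3=id_1+jd_2$. Then $d_3<d_1+d_2$ and $j\le3$. So there are at most eight values of $d_3$ for each pair $d_1,d_2$.

(iii) $d_3+ad_1=kd_2$ with $ad_1<d_1+d_2$. The triple is not in $\E$, so $ad_1\ge d_2$. Thus $a$ is determined by $d_1,d_2$, and \eqref{sum} shows that there are $O(N^2)$ such triples.

(iv) $d_2+d_3=ad_1$.

We may therefore assume that every pair of monomials of $C$ gives (iv). Then $C$ is proportional to $T_2T_3-cT_1^a$ with $c\ne0$. As $C(P)=0$, one of the two inequalities assumed in Theorem~\ref{obstruction} fails. For given $d_1,d_2$ there are at most $2N/d_1=2N_g/e_1$ values of $a$. If $d_2<1000\tau d_1$, then $d_2^2<2000d_1N$, and the number of triples is
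\[
O\Bigl(\sum_{d_1\le N}\sqrt{d_1N}\,\frac N{d_1}\Bigr)=O(N^2).
\]
If $e_1<1000\tau^2$, then $e_2<64N_g/\sqrt{e_1}$, and the number of triples is
\[
O\Bigl(\sum_{g,e_1}N_g^2e_1^{-3/2}\Bigr)=O(N^2).\qedhere
\]
\end{proof}

The last lemma shows that relation (iv) does produce many wild multidegrees. The derivation in its proof is of the kind given by Freudenburg's local slice construction \cite[Chapter 5]{Fr}.

\begin{lemma}\label{example}
There is $c_1>0$ such that, for large $N$, the set $\W\setminus\E$ has at least $c_1N^2$ elements.
\end{lemma}

\begin{proof}
In $\C(x,y,z)$ put $\Delta=xz-y^4$, $y_1=y+x/\Delta$ and $z_1=(\Delta+y_1^4)/x$. The map $(x,y,z)\mapsto(x,y_1,z_1)$ is the automorphism $\exp(\Delta^{-1}(x\partial_y+4y^3\partial_z))$ of $\C[x,y,z,\Delta^{-1}]$. Conjugating $z\partial_y+4y^3\partial_x$ by it, we get a locally nilpotent derivation $D$ with $D\Delta=Dz_1=0$ and $Dy_1=z_1$. Fix $n\ge2$ such that $\Delta^nD$ preserves $\C[x,y,z]$. The automorphism $\exp(\Delta^nD)$ sends $y_1$ to $y_2=y_1+\Delta^nz_1$, and it sends $x,y,z$ to
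\[
F_2=\frac{\Delta+y_2^4}{z_1},\qquad F_1=y_2-\frac{F_2}\Delta,\qquad F_3=\frac{\Delta+F_1^4}{F_2}.
\]
Take integers $2\le j<e$ with $e\ge5$ and $\gcd(e,3j)=1$, and substitute $(x+y^{e-j},\,y,\,z+y^j)$ for $(x,y,z)$. Then $\Delta,y_1,z_1,y_2$ get the degrees $e,1,j,ne+j$. So we obtain an automorphism with multidegree
\[
(d_1,d_2,d_3)=(d_1,\ d_1+e,\ 3d_1-e),\qquad d_1=(4n-1)e+3j>7e.
\]
Here $\gcd(d_1,d_2)=1$, and $d_3\notin d_1\N+d_2\N$ because $2d_2<d_3<3d_1$. The triple lies in $\W$ by Theorem~\ref{kuroda}. It is not in $\E$, since $0<3d_2-d_3=4e<d_1$. Different pairs $(e,j)$ give different triples, the admissible pairs have positive density, and $d_3<(12n+6)e$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas~\ref{EW} and~\ref{WE} give the asymptotic formula and both upper bounds. The lower bound for $\W\setminus\E$ is Lemma~\ref{example}. The lower bound for $\E\setminus\W$ holds because this set contains all triples $(d_1,d_2,d_2)$.
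\end{proof}

\begin{proof}[Proof of Theorem \ref{slice}]
Let $\gcd(d,d_2)=1$ and $d_3\equiv kd_2\pmod d$ with $0\le k<d$. If $(d,d_2,d_3)\in\W$, then $d_3<kd_2$ by Proposition~\ref{tame}, so $k\ge2$. By Theorem~\ref{converse}, all but $O_d(N)$ of these wild multidegrees satisfy
\begin{equation}\label{sector}
(k-1)d_2<d_3<kd_2,\qquad2\le k\le d-1.
\end{equation}
Conversely, by Theorem~\ref{construction}, a triple satisfying \eqref{sector} lies in $\W$ unless $d_3-(k-1)d_2<d+3\sqrt{2N}$. This excludes $O_d(N^{3/2})$ triples.

For each $k$, the region defined by \eqref{sector} and $d_3\le N$ is a triangle of area $\frac12N^2(\frac1{k-1}-\frac1k)$, and the congruence conditions on $(d_2,d_3)$ have density $\varphi(d)/d^2$. Summing over $k$, we obtain
\[
\frac{\varphi(d)}{2d^2}\Bigl(1-\frac1{d-1}\Bigr)N^2+O_d(N^{3/2}),
\]
which is the asserted formula.
\end{proof}

\end{document}
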